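\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\DeclareMathOperator{\BMO}{BMO}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ba}{\bar a}

\begin{document}

\title[Optimal Bloom estimates for fractional integrals]{Optimal Bloom type estimates for iterated commutators of fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best possible bound, as a function of the two characteristics $[\mu]_{A_{p,q}}$ and $[\lambda]_{A_{p,q}}$, for iterated commutators of fractional integrals acting from $L^p(\mu^p)$ to the Lorentz space $L^{q,s}(\lambda^q)$, for every $p<s\le\infty$. The case $s=q$ is the optimal form of a theorem of Accomazzo, Mart\'inez-Perales and Rivera-R\'ios. For other values of $s$, the weak type included, the optimal bound is in general not symmetric in the two weights. We also prove that the lower bound in their theorem holds for arbitrary weights, with a constant independent of them, and that the hypothesis $\mu,\lambda\in A_{p,q}$ is necessary for the upper bound.
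\end{abstract}

\maketitle

\section{Introduction and main results}

Fix $0<\alpha<n$, $1<p<\frac n\alpha$ and a positive integer $m$, and let $\frac1q=\frac1p-\frac\alpha n$. The fractional integral and its commutator of order $m$ with a complex valued function $b$ are
\[
I_\alpha f(x)=\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy,\qquad
(I_\alpha)_b^mf(x)=\int_{\R^n}\frac{(b(x)-b(y))^m}{|x-y|^{n-\alpha}}f(y)\,dy .
\]
A weight is a measurable function that is positive and finite a.e. Muckenhoupt and Wheeden \cite{MW} showed that $I_\alpha$ maps $L^p(w^p)$ to $L^q(w^q)$ exactly when
\[
[w]_{A_{p,q}}=\sup_Q\Big(\frac1{|Q|}\int_Qw^q\Big)\Big(\frac1{|Q|}\int_Qw^{-p'}\Big)^{q/p'}<\infty .
\]
The sharp power of $[w]_{A_{p,q}}$ was found in \cite{LMPT} for $I_\alpha$, in \cite{CM} for $m=1$ and $b\in\BMO$, and in \cite{BMMST,AMR} for all $m$.

Two weight estimates for commutators go back to Bloom \cite{B}. Given weights $\mu,\lambda$, put
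\[
\eta=\Big(\frac\mu\lambda\Big)^{1/m},\qquad \|b\|_{\BMO_\eta}=\sup_Q\frac1{\eta(Q)}\int_Q|b-b_Q| ,
\]
where $b_Q$ is the mean of $b$ over $Q$. Extending the case $m=1$ of Holmes, Rahm and Spencer \cite{HRS}, Accomazzo, Mart\'inez-Perales and Rivera-R\'ios proved the following.

\begin{thm}[\cite{AMR}]\label{old}
Let $\mu,\lambda\in A_{p,q}$. Then
\[
\|(I_\alpha)_b^mf\|_{L^q(\lambda^q)}\le c\,\kappa_m\|b\|_{\BMO_\eta}^m\|f\|_{L^p(\mu^p)},
\]
where $\kappa_m$ is an explicit sum of $m+1$ products of powers of characteristics of $\mu$ and $\lambda$. Conversely, if $b$ is real and the commutator is bounded on characteristic functions of sets, then $b\in\BMO_\eta$.
\end{thm}

The constant $\kappa_m$ is sharp when $\mu=\lambda$, but this says little about distinct weights. Lerner, Lorist and Ombrosi \cite{LLO}, using an idea of Li \cite{Li}, showed that the corresponding bound of \cite{LOR2} for singular integrals is not always sharp when $m\ge2$, and they raised the question of sharpness in the Bloom setting. Bui and Zheng \cite{BZ} carried the method of \cite{LLO} over to fractional operators. Liu and Wang \cite{LW} obtained sharp Bloom estimates for strictly smaller classes of weights, in terms of larger characteristics. To our knowledge, the optimal dependence on $[\mu]_{A_{p,q}}$ and $[\lambda]_{A_{p,q}}$ was not known for any $m$.

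We determine this dependence for a whole scale of target spaces. The symbols $\lesssim$ and $\approx$ hide constants that depend only on $n,m,p,q,s$. For $A,B\ge1$ write $a=\min\{A,B\}$, $\ba=\max\{A,B\}$ and
\begin{equation}\label{Phi}
\Phi_s(A,B)=\ba\,\Big(a^{mq}\,\ba^{q/p'}+a^{mp'}B^{q/p'}+a^{mp'}\ba^{p'/s}+a^{mq}\,\Gamma_s\Big),
\end{equation}
where
\[
\Gamma_s=\begin{cases}A^{\frac q{p'}+\frac qs-1},&p<s<q,\\[2pt]
A^{\frac{p'}s}\min\{A^{p'},A^qB^q\}^{\frac1q-\frac1s},&q\le s\le\infty.\end{cases}
\]

\begin{thm}\label{main}
Let $p<s\le\infty$ and $A,B\ge1$.
\begin{enumerate}
\item If $[\mu]_{A_{p,q}}\le A^q$, $[\lambda]_{A_{p,q}}\le B^q$ and $b\in\BMO_\eta$, then
\[
\|(I_\alpha)_b^mf\|_{L^{q,s}(\lambda^q)}\lesssim\Phi_s(A,B)\,\|b\|_{\BMO_\eta}^m\|f\|_{L^p(\mu^p)} .
\]
The same estimate holds for the operator $\mathcal I_b^m$ with kernel $|b(x)-b(y)|^m|x-y|^{\alpha-n}$.
\item There are weights with $[\mu]_{A_{p,q}}\lesssim A^q$, $[\lambda]_{A_{p,q}}\lesssim B^q$ and a real function $b$ with $\|b\|_{\BMO_\eta}\lesssim1$ such that
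\[
\|(I_\alpha)_b^m\|_{L^p(\mu^p)\to L^{q,s}(\lambda^q)}\gtrsim\Phi_s(A,B).
\]
\end{enumerate}
\end{thm}

Thus $\Phi_s$ is optimal for every pair $(A,B)$. For $s<q$ the target space is smaller than the one in Theorem \ref{old}. For $s<p$ there is no estimate, even without weights. We do not settle the endpoint $s=p$. The two cases of most interest are the strong and the weak type.

\begin{cor}\label{strong}
Let $\mu,\lambda\in A_{p,q}$ and $\varkappa=\max\{1,p'/q\}$. The best constant, up to a fixed factor, that can replace $\kappa_m$ in Theorem \ref{old} and is a nondecreasing function of the two characteristics is
\[
\max\big\{[\mu]_{A_{p,q}},[\lambda]_{A_{p,q}}\big\}^{(1-\frac\alpha n)\varkappa}\,
\min\big\{[\mu]_{A_{p,q}},[\lambda]_{A_{p,q}}\big\}^{m\varkappa}.
\]
In particular, $[\mu]_{A_{p,q}}^i[\lambda]_{A_{p,q}}^j$ with $i,j\ge0$ is a valid bound if and only if $\min\{i,j\}\ge(1-\frac\alpha n)\varkappa$ and $i+j\ge(m+1-\frac\alpha n)\varkappa$.
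\end{cor}

This improves Theorem \ref{old} already for $m=1$. For example, let $q\ge p'$, $\mu=1$ and $\lambda=|x|^{(\delta-n)/q}$ with small $\delta>0$. The bound of \cite{AMR} is then at least of order $\delta^{-(m+1)/2}$, while Corollary \ref{strong} gives $\delta^{-(1-\alpha/n)}$ for every $m$.

\begin{cor}\label{weak}
If $p'\le q$, the optimal bound from $L^p(\mu^p)$ to $L^{q,\infty}(\lambda^q)$ is the same as in Corollary \ref{strong}. If $p'>q$, it is
\[
\Phi_\infty(A,B)\approx\ba\,\big(a^{mp'}B^{q/p'}+a^{mq}\min\{A^{p'/q},AB\}\big).
\]
For one weight and any $p$,
\[
\|(I_\alpha)_b^m\|_{L^p(w^p)\to L^{q,\infty}(w^q)}\lesssim\|b\|_{\BMO}^m[w]_{A_{p,q}}^{1-\frac\alpha n+m\varkappa},
\]
and this exponent cannot be lowered.
\end{cor}

The last statement is the counterpart for fractional integrals of a recent theorem of Mair, Ram\'irez and Stockdale \cite{MRS} on first order commutators of singular integrals.

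Our other result concerns the converse part of Theorem \ref{old} and its hypothesis on the weights.

\begin{thm}\label{conv}
Let $\mu,\lambda$ be arbitrary weights such that $\eta$ is locally integrable.
\begin{enumerate}
\item If $b\in L^m_{\rm loc}$ and $\|(I_\alpha)_b^m\chi_E\|_{L^{q,\infty}(\lambda^q)}\le\mathcal N\mu^p(E)^{1/p}$ for all bounded measurable sets $E$, then $\|b\|_{\BMO_\eta}^m\lesssim\mathcal N$.
\item If $\|(I_\alpha)_b^mf\|_{L^q(\lambda^q)}\le\mathcal N\|b\|_{\BMO_\eta}^m\|f\|_{L^p(\mu^p)}$ for all bounded compactly supported $b$ and $f$, then $[\mu]_{A_{p,q}}+[\lambda]_{A_{p,q}}\lesssim\mathcal N^q$.
\end{enumerate}
\end{thm}

Hence the norm of $(I_\alpha)_b^m$ from $L^p(\mu^p)$ to $L^q(\lambda^q)$ is comparable to $\|b\|^m_{\BMO_\eta}$ for all $b$ if and only if $\mu,\lambda\in A_{p,q}$. Lower bounds with arbitrary weights for first order commutators of singular integrals were obtained in \cite{IPT} by a different method.

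In Section \ref{sec2} we reduce the norm of $\mathcal I_b^m$ to the interaction between one cube and its complement. This reduction takes the place of sparse domination of the operator. Section \ref{sec3} contains the proofs of the results above and some further remarks.

\section{A localization result for iterated commutators of fractional integrals}\label{sec2}

From now on
\[
r=p',\qquad \beta=1-\frac\alpha n=\frac1q+\frac1r,\qquad u=\lambda^q,\qquad v=\mu^q .
\]
We use the quasinorm $\|g\|_{q,s}=\|\tau\,u(\{|g|>\tau\})^{1/q}\|_{L^s(d\tau/\tau)}$ on $L^{q,s}(u)$. It is comparable to $\|t^{1/q}g^*(t)\|_{L^s(dt/t)}$, and to a norm when $s\ge1$. If $s\ge q$ then $\|g\|_{q,s}\lesssim\|g\|_{L^q(u)}$. For a kernel $K\ge0$, let $\|K\|$ be the norm of its integral operator from $L^p(\mu^p)$ to $L^{q,s}(u)$, and let $\widetilde K(x,y)=K(y,x)$. For a cube $Q$ put $Q_k=2^kQ$ and $R_k=Q_k\setminus Q_{k-1}$.

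\begin{thm}\label{loc}
Let $p<s\le\infty$. For arbitrary weights and measurable $b$,
\[
\|\mathcal I_b^m\|_{L^p(\mu^p)\to L^{q,s}(u)}\lesssim\sup_Q\big(\|K_Q\|+\|\widetilde K_Q\|\big),
\]
where $K_Q(x,y)=|b(x)-b(y)|^m\chi_Q(x)\sum_{k\ge1}|Q_k|^{-\beta}\chi_{R_k}(y)$.
\end{thm}

For $I_\alpha$ itself, conditions of this kind are due to Gabidzashvili and Kokilashvili (see \cite{KK}). We obtain them by iterating the bisection argument of Christ and Kiselev \cite{CK}. A related bisection along dyadic chains, due to Yang, Yuan and Zhang, is described in \cite[Section 2]{LW}.

\subsection{Lemmata}
We first collect what we need about Lorentz spaces.

\begin{lem}\label{lor}
Let $0<s\le\infty$.
\begin{enumerate}
\item If the $g_i$ have disjoint supports and $t=\min\{q,s\}$, then $\|\sum g_i\|_{q,s}^t\le\sum\|g_i\|_{q,s}^t$.
\item If $c_k\ge0$, then $\|\sum_kc_k\chi_{R_k}\|_{q,s}\lesssim\|(c_ku(Q_k)^{1/q})_k\|_{\ell^s}$.
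\item Suppose that, for each $i$, $|g|\ge c_i$ on a set of $u$-measure at least $U_i$, where $U_{i+1}\ge2U_i$. Then $\|g\|_{q,s}\gtrsim\|(c_iU_i^{1/q})_i\|_{\ell^s}$.
\item If $s<q$, $0<\varepsilon\le\frac12$ and $\tau_0>0$, then
\[
\|g\|_{q,s}^q\lesssim\varepsilon^{1-q/s}\sum_\pm\tau_0^{\mp q\varepsilon}\int|g|^{q(1\pm\varepsilon)}u .
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (1) the distribution functions add. Use Minkowski's inequality in $L^{s/q}$ if $s\ge q$, and the subadditivity of $x^{s/q}$ if $s<q$. In (2) the distribution function at $\tau$ is at most $\sup\{u(Q_k):c_k>\tau\}$. In (3) we have $g^*\ge c_i$ on the disjoint intervals $(U_i/2,U_i)$. For (4), let $F(\tau)=\tau^qu(\{|g|>\tau\})$ and $W(\tau)=\max\{\tau/\tau_0,\tau_0/\tau\}^{q\varepsilon}$. By H\"older's inequality,
\[
\int F^{s/q}\frac{d\tau}\tau\le\Big(\int FW\frac{d\tau}\tau\Big)^{s/q}\Big(\int W^{-\frac s{q-s}}\frac{d\tau}\tau\Big)^{1-s/q},
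\]
and the last integral is comparable to $1/\varepsilon$.
\end{proof}

\begin{lem}\label{ck}
Let $p<s\le\infty$, and let $\phi:\R^n\to\R$ be measurable with level sets of measure zero. For every $K\ge0$,
\[
\|K\|\lesssim\sup_{t\in\R}\big(\|K\chi_{\{\phi(x)<t<\phi(y)\}}\|+\|K\chi_{\{\phi(y)<t<\phi(x)\}}\|\big).
\]
\end{lem}

\begin{proof}
Call the supremum $\mathcal N$, and let $T$ be the operator with kernel $K$. Take $f\ge0$ with $\|f\|_{L^p(\mu^p)}=1$. The function $t\mapsto\int_{\{\phi<t\}}f^p\mu^p$ is continuous. For $0<\xi<1$ let $t(\xi)$ be the first point where it equals $\xi$, and put $t(0)=-\infty$, $t(1)=\infty$. The sets
\[
S_{j,i}=\{t(i2^{-j})<\phi<t((i+1)2^{-j})\},\qquad 0\le i<2^j,
\]
form a binary tree, and $\int_{S_{j,i}}f^p\mu^p=2^{-j}$. For $j\ge1$ let $S_{j,i}'$ be the sibling of $S_{j,i}$. Almost every $x$ lies in one set of each generation, and $f$ vanishes a.e.\ on the intersection of these sets. Therefore
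\[
Tf=\sum_{j\ge1}\sum_i\chi_{S_{j,i}}T(f\chi_{S'_{j,i}})\quad\text{a.e.}
\]
A level set of $\phi$ separates $S_{j,i}$ from its sibling, so each term has quasinorm at most $\mathcal N2^{-j/p}$. By Lemma \ref{lor}(1), the $j$-th inner sum has quasinorm at most $\mathcal N2^{j/\min\{q,s\}-j/p}$. This is summable in $j$.
\end{proof}

\subsection{Proof of Theorem \ref{loc}}
Apply Lemma \ref{ck} successively with $\phi(x)=x_1,\dots,x_n$. This reduces matters to bounding, uniformly in $z\in\R^n$, the kernel of $\mathcal I_b^m$ restricted to the pairs $(x,y)$ such that $z_i$ lies between $x_i$ and $y_i$ for all $i$. On such pairs the kernel is at most
\[
|b(x)-b(y)|^m\max\{|x-z|_\infty,|y-z|_\infty\}^{-n\beta}.
\]
Apply Lemma \ref{ck} to this last kernel with $\phi(x)=|x-z|_\infty$. For $t>0$, let $Q$ be the cube with center $z$ and side $2t$. Since $|y-z|_\infty^{-n\beta}\approx|Q_k|^{-\beta}$ on $R_k$, the two resulting kernels are bounded by constant multiples of $K_Q$ and $\widetilde K_Q$. \qed

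\section{Proofs of Theorems \ref{main} and \ref{conv} and of the corollaries}\label{sec3}

Write $\av g_{t,Q}=(|Q|^{-1}\int_Q|g|^t)^{1/t}$, $\av g_Q=\av g_{1,Q}$ and
\[
\{w\}=[w]_{A_{p,q}}^{1/q}=\sup_Q|Q|^{-\beta}\|w\|_{L^q(Q)}\|w^{-1}\|_{L^r(Q)}.
\]
The letter $c$ denotes small positive constants depending on $n,m,p,q,s$. We denote the four terms of \eqref{Phi}, each with its factor $\ba$, by $T_1,\dots,T_4$, and we put $D=\ba a^{mq}=ABa^{mq-1}$. Note that
\begin{equation}\label{dom}
DA^{r/q}\le T_1+T_2\qquad\text{if }r\le q\text{ or }A\le B.
\end{equation}
This is clear if $r\le q$. If $r>q$ and $A\le B$, it follows from $\frac rq-\frac qr=(r-q)\beta\le(r-q)m$.

The substitution
\begin{equation}\label{dual}
(\mu,\lambda,p,q,r,A,B)\longmapsto(\lambda^{-1},\mu^{-1},q',r,q,B,A)
\end{equation}
preserves $\alpha$, $\eta$ and the hypotheses $\{\mu\}\le A$, $\{\lambda\}\le B$. Applying it to a statement will be called dualizing.

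\subsection{Proof of the upper bound}
Assume that $\{\mu\}\le A$, $\{\lambda\}\le B$ and $\|b\|_{\BMO_\eta}\le1$.

For $E\subset Q$, H\"older's inequality gives $|E|^\beta\le\|w\|_{L^q(E)}\|w^{-1}\|_{L^r(Q)}$. Hence
\begin{equation}\label{sub}
w^q(E)\ge\{w\}^{-q}(|E|/|Q|)^{\beta q}\,w^q(Q).
\end{equation}
Applying this to $R_k\subset Q_k$, iterating and dualizing, we get for $0\le j\le k$
\begin{equation}\label{decay}
\frac{w^q(Q_j)}{w^q(Q_k)}\le e^{-c(k-j)/\{w\}^q},\qquad
\frac{w^{-r}(Q_j)}{w^{-r}(Q_k)}\le e^{-c(k-j)/\{w\}^r}.
\end{equation}
Also, for every cube $P$,
\begin{equation}\label{eta}
\av\eta_P^m\le\av{\mu/\lambda}_P\le\av\mu_{p,P}\av{\lambda^{-1}}_{r,P}\le B\av\mu_{p,P}\av u_P^{-1/q}.
\end{equation}
Finally, $[v]_{A_{1+q/r}}\le A^q$. So the sharp reverse H\"older inequality \cite[Theorem 2.3]{HP} provides $c_1>0$ such that
\begin{equation}\label{rh}
\av\mu_{t,P}\lesssim\av\mu_{q,P}\qquad\text{for }t\le q(1+c_1A^{-q}).
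\end{equation}

The next lemma is a John--Nirenberg inequality in which only the smaller characteristic carries the large power. Working in $L^{mq}$, instead of iterating $m$ sparse operators, is an idea from \cite{Li,LLO}.

\begin{lem}\label{jn}
There is $c_0\in(0,\frac12)$ with the following property. Let $\varepsilon_0=c_0/(A^q+\log B)$, $|\varepsilon|\le\varepsilon_0$ and $\tilde q=q(1+\varepsilon)$. Then, for every cube $Q$,
\[
\Big(\frac1{u(Q)}\int_Q|b-b_Q|^{m\tilde q}u\Big)^{1/\tilde q}\lesssim Ba^{mq-1}\Big(\frac{v(Q)}{u(Q)}\Big)^{1/q}.
\]
\end{lem}

\begin{proof}
By Jensen's inequality we may assume $\varepsilon\ge0$. Note that $a^\varepsilon\le B^\varepsilon\lesssim1$.

We use the usual stopping cubes, as in \cite{LOR1}. Let $\mathcal S_0=\{Q\}$. Let $\mathcal S_{k+1}$ consist of the maximal dyadic subcubes $P'$ of the cubes $P\in\mathcal S_k$ for which $\av{b-b_P}_{P'}>2\av{b-b_P}_P$. Let $\Omega_k$ be the union of $\mathcal S_k$. Then $|\Omega_k|\le2^{-k}|Q|$, and the sets $E_P=P\setminus\Omega_{k+1}$, $P\in\mathcal S_k$, are disjoint with $|E_P|\ge|P|/2$. We have $|b-b_P|\le2\av\eta_P$ a.e.\ on $E_P$ and $|b_{P'}-b_P|\le2^{n+1}\av\eta_P$. Hence, a.e.\ on $Q$,
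\[
|b-b_Q|\lesssim h=\sum_{k\ge0}h_k,\qquad h_k=\sum_{P\in\mathcal S_k}\av\eta_P\chi_P .
\]

Put $t=m\tilde q$ and $\Sigma_j=\sum_{k\ge j}\|h_k\|_{L^t(u)}^t$. By \eqref{eta} and the inequality $\av u_P^{-1/q}\le\av{\lambda^{-1}}_P$,
\[
\Sigma_j\le B^{\tilde q}\sum_{k\ge j}\sum_{P\in\mathcal S_k}\av\mu_{p,P}^{\tilde q}\av u_P^{-\varepsilon}|P|
\le2B^{\tilde q}\int_{\Omega_j}M(\mu^p\chi_Q)^{\tilde q/p}M(\lambda^{-1}\chi_Q)^{q\varepsilon},
\]
where $M$ is the Hardy--Littlewood maximal operator. Let $\kappa=c_0A^{-q}$, and define $\vartheta$ by $\kappa+\frac1\vartheta+\frac{q\varepsilon}r=1$. If $c_0$ is small, \eqref{rh} applies to the exponent $\tilde q\vartheta$. H\"older's inequality with these three exponents and the maximal theorem (recall that $q>p$) give
\[
\Sigma_j\lesssim B^{\tilde q}2^{-j\kappa}|Q|\av\mu_{\tilde q\vartheta,Q}^{\tilde q}\av{\lambda^{-1}}_{r,Q}^{q\varepsilon}
\lesssim2^{-j\kappa}\Theta,\qquad
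\Theta=B^{\tilde q}u(Q)\Big(\frac{v(Q)}{u(Q)}\Big)^{1+\varepsilon}.
\]

We now estimate $h$ in two ways. Grouping the generations in blocks of length $L=\lceil A^q\rceil$,
\[
\|h\|_{L^t(u)}\le\sum_{i\ge0}L^{1/t'}\Sigma_{iL}^{1/t}\lesssim A^{q/t'}\Theta^{1/t}.
\]
On the other hand, $u(P)\lesssim B^qu(E_P)$ by \eqref{sub}. For $g\ge0$ write $g^u_P=u(P)^{-1}\int_Pgu$. The boundedness of the dyadic maximal operator relative to $u$ gives
\[
\int hgu=\sum_P\av\eta_Pg^u_P\,u(P)\le\Sigma_0^{1/t}\Big(\sum_P(g^u_P)^{t'}u(P)\Big)^{1/t'}\lesssim B^{q/t'}\Theta^{1/t}\|g\|_{L^{t'}(u)} .
\]
Thus $\int h^tu\lesssim a^{q(t-1)}\Theta$. Since $a^{q(t-1)/\tilde q}\le a^{mq-1+\varepsilon}\lesssim a^{mq-1}$, the lemma follows.
\end{proof}

Dualizing the case $\varepsilon=0$ gives
\begin{equation}\label{jnd}
\||b-b_Q|^m\mu^{-1}\|_{L^r(Q)}\lesssim Aa^{mr-1}\|\lambda^{-1}\|_{L^r(Q)} .
\end{equation}
In particular $b\in L^m_{\rm loc}$. Fix a cube $Q$ and write $u_k=u(Q_k)$, $v_k=v(Q_k)$.

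\begin{lem}\label{chain}
For $k\ge1$,
\[
|b_{Q_k}-b_Q|^m|Q_k|^{-\beta}\|\lambda\|_{L^q(Q)}\|\mu^{-1}\|_{L^r(Q_k)}\lesssim D\,e^{-ck/\ba^q}.
\]
\end{lem}

\begin{proof}
Let $t=mq$ and $e_j=\av\mu_{p,Q_j}^q|Q_j|$. Since $|R_j|\ge|Q_j|/2$,
\[
\sum_{j=1}^le_j\lesssim\int M(\mu^p\chi_{Q_l})^{q/p}\lesssim v_l .
\]
We have $|b_{Q_k}-b_Q|\lesssim\sum_{j=1}^k\av\eta_{Q_j}$ and $|Q_k|^{-\beta}\|\mu^{-1}\|_{L^r(Q_k)}\le Av_k^{-1/q}$. By \eqref{eta}, the left side of the lemma is $\lesssim ABZ^m$, where
\[
Z=\sum_{j=1}^k\Big(\frac{u_0}{u_j}\frac{e_j}{v_k}\Big)^{1/t}.
\]
Let $L=\lceil a^q\rceil$ and $0\le i<k/L$. By H\"older's inequality and \eqref{decay}, the indices $iL<j\le l$, where $l=\min\{(i+1)L,k\}$, contribute to $Z$ at most a constant times
\[
L^{1/t'}\Big(\frac{u_0}{u_{iL}}\frac{v_l}{v_k}\Big)^{1/t}\lesssim L^{1/t'}\exp\Big(-c\Big[\frac{iL}{B^q}+\frac{k-iL}{A^q}\Big]\Big).
\]
The bracket is at least $k/\ba^q$. It is also at least $\min\{i,k/L-i\}$, because one of $A,B$ equals $a$. Summing in $i$ gives $Z\lesssim L^{1/t'}e^{-ck/\ba^q}$, and $L^{m/t'}\approx a^{mq-1}$.
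\end{proof}

By Theorem \ref{loc} it suffices to bound $K_Q$ and $\widetilde K_Q$. We have $K_Q\lesssim K^1+K^2+K^3$, where $K^1,K^2,K^3$ are obtained by replacing $|b(x)-b(y)|^m$, for $y\in R_k$, by
\[
|b(x)-b_Q|^m,\qquad|b_Q-b_{Q_k}|^m,\qquad|b(y)-b_{Q_k}|^m,
\]
respectively. Each of these kernels has the form $\varphi(x)\psi(y)$, and such a kernel has norm $\|\varphi\|_{q,s}\|\psi\mu^{-1}\|_{L^r}$.

\subsubsection*{The kernels $K^2$ and $K^3$}
Summing Lemma \ref{chain} in $\ell^r$ gives $\|K^2\|\lesssim D\ba^{q/r}=T_1$. By \eqref{jnd},
\[
u_0^{1/q}|Q_k|^{-\beta}\||b-b_{Q_k}|^m\mu^{-1}\|_{L^r(Q_k)}\lesssim\ba a^{mr}(u_0/u_k)^{1/q}.
\]
So \eqref{decay} gives $\|K^3\|\lesssim\ba a^{mr}B^{q/r}=T_2$.

\subsubsection*{The kernels $\widetilde K^1$ and $\widetilde K^2$}
Their norms equal $\|\sum c_k\chi_{R_k}\|_{q,s}$, with
\[
c_k=|Q_k|^{-\beta}\||b-b_Q|^m\mu^{-1}\|_{L^r(Q)}\quad\text{and}\quad c_k=|Q_k|^{-\beta}|b_{Q_k}-b_Q|^m\|\mu^{-1}\|_{L^r(Q)},
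\]
respectively. In both cases $c_ku_k^{1/q}\lesssim\ba a^{mr}e^{-ck/\ba^r}$. In the first case this follows from \eqref{jnd} and \eqref{decay}, and in the second it is the dual of Lemma \ref{chain}. By Lemma \ref{lor}(2), both norms are $\lesssim\ba a^{mr}\ba^{r/s}=T_3$.

\subsubsection*{The kernels $K^1$ and $\widetilde K^3$}
Since $|Q_k|^{-\beta}\|\mu^{-1}\|_{L^r(Q_k)}\le Av_k^{-1/q}$, \eqref{decay} gives
\begin{equation}\label{K1}
\|K^1\|\lesssim A^{1+q/r}v_0^{-1/q}\||b-b_Q|^m\chi_Q\|_{q,s}.
\end{equation}
Next, $\|\widetilde K^3\|=\|g\|_{q,s}$, where
\[
g=\sum_{k\ge1}g_k,\qquad g_k=\|\mu^{-1}\|_{L^r(Q)}|Q_k|^{-\beta}|b-b_{Q_k}|^m\chi_{R_k}.
\]
By \eqref{decay}, $\|\mu^{-1}\|_{L^r(Q)}|Q_k|^{-\beta}\le Ae^{-ck/A^r}v_k^{-1/q}$. So Lemma \ref{jn} yields
\begin{equation}\label{gk}
\int g_k^{q(1+\varepsilon)}u\lesssim D^{q(1+\varepsilon)}e^{-ck/A^r}u_k^{-\varepsilon},\qquad|\varepsilon|\le\varepsilon_0 .
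\end{equation}

\emph{Case $s\ge q$.} By \eqref{K1} and Lemma \ref{jn}, $\|K^1\|\lesssim DA^{q/r}\le T_1$. By \eqref{gk}, $\|g\|_{L^q(u)}\lesssim DA^{r/q}$. In view of \eqref{dom}, this finishes the proof unless $B<A$. In that case $\varepsilon_0\approx A^{-q}$. For $\tau>0$ let $y_k=\tau^qu_k/D^q$. The support of $g_k$ has $u$-measure at most $u_k$. Combining this with \eqref{gk} and Chebyshev's inequality,
\[
\tau^qu(\{g_k>\tau\})\lesssim D^q\min\{y_k,y_k^{-\varepsilon_0}\}.
\]
Since $y_{k+1}\ge e^{c/B^q}y_k$, the sum over $k$ is $\lesssim D^qB^q/\varepsilon_0\approx D^qA^qB^q$. Hence $\|g\|_{q,\infty}\lesssim D\min\{A^r,A^qB^q\}^{1/q}$, and
\[
\|g\|_{q,s}\le\|g\|_{q,q}^{q/s}\|g\|_{q,\infty}^{1-q/s}\lesssim D\Gamma_s=T_4 .
\]

\emph{Case $s<q$.} Put $\sigma=\frac1s-\frac1q$. Apply Lemma \ref{lor}(4) to $|b-b_Q|^m\chi_Q$, with $\varepsilon=\varepsilon_0$ and $\tau_0=Ba^{mq-1}(v_0/u_0)^{1/q}$. By Lemma \ref{jn} and \eqref{K1},
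\[
\|K^1\|\lesssim DA^{q/r}(A^q+\log B)^\sigma .
\]
For $g$ we take $\tau_0=Du_0^{-1/q}$ and $\varepsilon=c_2/(A^q+A^r+\log B)$. By \eqref{sub}, $1\le u_k/u_0\le B^q2^{kn\beta q}$. So, if $c_2$ is small, \eqref{gk} gives
\[
\tau_0^{\mp q\varepsilon}\int g_k^{q(1\pm\varepsilon)}u\lesssim D^qe^{-ck/A^r}(u_k/u_0)^{\varepsilon}\lesssim D^qe^{-ck/(2A^r)} .
\]
Summing in $k$ and using Lemma \ref{lor}(4), we obtain
\[
\|\widetilde K^3\|\lesssim DA^{r/q}(A^q+A^r+\log B)^\sigma.
\]
If $\log B\ge A^q$, both bounds are at most $D$ times a fixed power of $\log B$, hence $\lesssim T_1$. Otherwise the logarithms can be dropped. The bound for $K^1$ is then $T_4$. The bound for $\widetilde K^3$ is $\lesssim T_4$ if $r\le q$, and it is $\lesssim DA^{r/s}\le T_3$ if $r>q$. This proves Theorem \ref{main}(1). \qed

\subsection{Proof of the sharpness}
It suffices to give one example for each of $T_1,\dots,T_4$. Let $\mathcal N$ denote the norm of $(I_\alpha)_b^m$. Suppose that $b\ge0$ vanishes on $F$ or on $G$, and that
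\[
|b(x)-b(y)|^m\max\{|x|,|y|\}^{-n\beta}\ge\varphi(x)\psi(y)\ge0\quad\text{on }G\times F.
\]
The kernel of the commutator has constant sign on $G\times F$. So, as in \cite{MRS}, testing on $f=\psi^{r-1}\mu^{-r}\chi_F$ gives
\begin{equation}\label{test}
\mathcal N\gtrsim\|\varphi\chi_G\|_{q,s}\|\psi\mu^{-1}\|_{L^r(F)} .
\end{equation}

Let $\Delta_R=\{|x|<R\}$. For $k\ge1$ let $z_k=(4^k,0,\dots,0)$, and write $x^{(k)}=4^{1-k}(x-z_k)$. The balls $U_k=\{|x^{(k)}|<1\}$ are disjoint.

\begin{lem}\label{tools}
\begin{enumerate}
\item Let $b=\sum b_k$ be a finite sum, where $b_k$ is locally Lipschitz and radial about a point $\zeta_k$. If $\sum|x-\zeta_k||\nabla b_k(x)|\lesssim\eta(x)$ a.e., then $\|b\|_{\BMO_\eta}\lesssim1$.
\item Let $W$ be a radially nonincreasing weight with $\int_{\Delta_R}W\le KR^nW(R)$ for all $R>0$. Then $\{W^{1/q}\}\lesssim K^{1/q}$ and $\{W^{-1/r}\}\lesssim K^{1/r}$.
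\item Let $w_0=|x|^\xi$ with $|\xi|\le n$. Let $\omega_k$ be finitely many weights that equal $1$ outside $\Delta_1$ and satisfy $\int_{\Delta_1}(\omega_k^q+\omega_k^{-r})\lesssim1$. Then $w(x)=w_0(x)\prod_k\omega_k(x^{(k)})$ satisfies $\{w\}\lesssim\{w_0\}+\max_k\{\omega_k\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) It suffices to prove $\int_Q|b-b_Q|\lesssim\int_Q|x||\nabla b|$ for $b(x)=\phi(|x|)$. Write $b=b(0)+\int_0^\infty\phi'(t)(1-\chi_{\Delta_t})\,dt$, and let $\omega(t)=\min\{|Q\cap\Delta_t|,|Q\setminus\Delta_t|\}$. Then $\int_Q|b-b_Q|\le2\int_0^\infty|\phi'(t)|\omega(t)\,dt$. Now $\omega(t)^{1/n}\lesssim t$, so the relative isoperimetric inequality in a cube gives $\omega(t)\lesssim t\,\mathcal H^{n-1}(Q\cap\partial\Delta_t)$. Integrate in $t$.

(2) Let $R=\sup_Q|x|$. Either $|Q|\approx R^n$, or $W\le W(R/2)$ on $Q$. In both cases $\av W_Q\lesssim R^{-n}\int_{\Delta_R}W\le K\inf_QW$, and both assertions follow.

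(3) If $\operatorname{diam}Q\le\operatorname{dist}(Q,0)$, then $w_0$ is comparable to a constant on $Q$, and $Q$ meets at most one $U_k$. Otherwise $Q\subset\Delta_R$ with $R=2\operatorname{diam}Q$. The integrals of $w^q$ and $w^{-r}$ over $\Delta_R$ are then bounded by constant multiples of those of $w_0^q$ and $w_0^{-r}$ over $\Delta_{2R}$.
\end{proof}

For $0<\delta\le1$, the weight $w_\delta=|x|^{(\delta-n)/q}$ has $\{w_\delta\}\lesssim\delta^{-1/q}$, by Lemma \ref{tools}(2). Likewise $\{|x|^{(n-\delta)/r}\}\lesssim\delta^{-1/r}$. For $L\ge1$ and $e^{-2L}\le\rho\le1$ define
\[
W_{L,\rho}(x)=\begin{cases}\rho^{-n},&|x|<\rho,\\ \max\{1,L^{-1}|x|^{-n}\},&|x|\ge\rho,\end{cases}
\]
and put $V_L=W_{L,e^{-L}}$ and $\ell_L(x)=\min\{L,\log^+(1/|x|)\}$. The weight $W_{L,\rho}$ equals $1$ outside $\Delta_1$ and has integral $\lesssim1$ over $\Delta_1$. It satisfies the hypothesis of Lemma \ref{tools}(2) with $K\lesssim L$. Moreover $|x||\nabla\ell_L|=\chi_{\{e^{-L}<|x|<1\}}$. In what follows $\delta=A^{-q}$ and $\gamma=B^{-q}$. In every example, Lemma \ref{tools}(1) gives $\|b\|_{\BMO_\eta}\lesssim1$.

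\subsubsection*{The terms $T_1$ and $T_3$}
Let $L=a^q$, $H=\ba^q$ and $\lambda=w_\gamma$. If $A\le B$, take
\[
\mu=w_\delta,\qquad b(x)=\int_1^{\max\{1,|x|\}}t^{\frac{\delta-\gamma}{mq}}\frac{dt}t .
\]
Since $\delta L=1$, we have $b\ge L\eta/e$ outside $\Delta_{e^L}$. If $B<A$, take $\mu=(A/B)w_\gamma$ on $\Delta_{e^L}$ and $\mu=w_\delta$ elsewhere, and let
\[
b(x)=(A/B)^{1/m}\min\{L,\log^+|x|\}.
\]
Here $\mu^q$ is radially nonincreasing and $\mu^q(\Delta_{e^L})\approx A^q$, so $\{\mu\}\lesssim A$ by Lemma \ref{tools}(2).

In both cases $b=0$ on $\Delta_1$ and $\|\lambda\|_{L^q(\Delta_1)}\approx B$. On $F=\{e^H\le|x|\le e^{3H}\}$ we have $\mu=w_\delta$ and
\[
b^m|x|^{-n\beta}\mu^{-1}\gtrsim(\ba/B)\,a^{mq}|x|^{-n/r}.
\]
So \eqref{test} with $G=\Delta_1$ gives $\mathcal N\gtrsim\ba a^{mq}H^{1/r}=T_1$.

Now dualize this construction by means of \eqref{dual}. We obtain admissible $\mu,\lambda,b$ with $b=0$ on $\Delta_1$ and $\|\mu^{-1}\|_{L^r(\Delta_1)}\approx A$. On $G=\{e^H\le|x|\le e^{3H}\}$, where now $H=\ba^r$, they satisfy
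\[
\lambda=|x|^{(n-B^{-r})/r},\qquad b^m|x|^{-n\beta}\lambda\gtrsim(\ba/A)\,a^{mr}|x|^{-n/q}.
\]
The set $G$ contains at least $H$ annuli $\{e^{H+i}\le|x|<e^{H+i+1}\}$, and each has at least twice the $u$-measure of the previous one. By Lemma \ref{lor}(3) and \eqref{test} with $F=\Delta_1$, $\mathcal N\gtrsim\ba a^{mr}H^{1/s}=T_3$.

\subsubsection*{The term $T_2$}
This is a two weight variant of the lacunary example of \cite{MRS}. Let $L=a^r$, $N=\lceil B^q\rceil$, $\mu_0=w_{a^{-q}}$ and $\lambda_0=w_\gamma$. Let $C_k=\{|x^{(k)}|<e^{-L}\}$ for $1\le k\le N$. Let $h=a/A$ on $\bigcup C_k$ and $h=1$ elsewhere. Define
\[
\Pi(x)=\prod_{k=1}^NV_L(x^{(k)})^{-1/r},\qquad\mu=h\mu_0\Pi,\qquad\lambda=\lambda_0\Pi,
\]
\[
b(x)=\sum_{k=1}^N\Big(\frac{\mu_0(z_k)}{\lambda_0(z_k)}\Big)^{1/m}\ell_L(x^{(k)}).
\]
By Lemma \ref{tools}, $\{\lambda\}\lesssim B$ and $\{\mu\}\le(A/a)\{\mu_0\Pi\}\lesssim A$. The factor $h$ does not affect the verification of Lemma \ref{tools}(1), because $\nabla b=0$ on $C_k$. Since $\int_{C_k}\Pi^{-r}\approx4^{kn}$ and $k\gamma\le2$,
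\[
\||y|^{-n\beta}b^m\mu^{-1}\|_{L^r(C_k)}\approx4^{-kn\beta}L^m\frac Aa\,\frac{4^{kn/r}}{\lambda_0(z_k)}\approx L^m\frac Aa .
\]
Taking $G=\Delta_1$ and $F=\bigcup C_k$ in \eqref{test} gives $\mathcal N\gtrsim BL^m(A/a)N^{1/r}\approx T_2$.

\subsubsection*{The term $T_4$ for $s<q$}
Let $L=a^q$, $N=\lceil A^q\rceil$ and $C_k=\{|x^{(k)}|<e^{-L}\}$ for $1\le k\le N$. Let $h=B/a$ on $\bigcup C_k$ and $h=1$ elsewhere. Define
\[
\Pi(x)=\prod_{k=1}^NV_L(x^{(k)})^{1/q},\quad\mu=w_\delta\Pi,\quad\lambda=h\Pi,\quad b(x)=\sum_{k=1}^Nw_\delta(z_k)^{1/m}\ell_L(x^{(k)}).
\]
As before, $\{\mu\}\lesssim A$ and $\{\lambda\}\lesssim B$. We have $u(C_k)\approx(B/a)^q4^{kn}$, and $b^m\ge L^m4^{-kn/q}$ on $C_k$. For $G=\bigcup C_k$, Lemma \ref{lor}(3) gives $\|b^m\chi_G\|_{q,s}\gtrsim L^m(B/a)N^{1/s}$. On $F=\{4^{N+1}\le|y|\le4^{2N+1}\}$ we have $b=0$ and $\mu=w_\delta$, so $\||y|^{-n\beta}\mu^{-1}\|_{L^r(F)}\approx N^{1/r}$. Since $B/a=\ba/A$, \eqref{test} gives
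\[
\mathcal N\gtrsim\ba a^{mq}A^{q/s+q/r-1}=T_4 .
\]

\subsubsection*{The term $T_4$ for $s\ge q$}
Here $\Gamma_s\le A^{r/q}$, so by \eqref{dom} we may assume $B<A$ and $q<r$. We place bumps in many annuli and adjust their sizes so that the commutator has the same height on many of them. A device of this kind was used for Muckenhoupt--Wheeden inequalities in \cite{LLOR}. Let
\[
L=B^q,\qquad N=\lfloor\min\{A^r,A^qB^q\}\rfloor,\qquad J=\lfloor A^r/N\rfloor .
\]
Then $J\ge1$ and $\frac12\le N\gamma\le A^q$. For $k=iN+j$, with $0\le i<J$ and $1\le j\le N$, put $\theta_k=4^{-j\gamma/n}$. Then $e^{-2A^q}\le\theta_k\le1$. With $\mu_0=|x|^{(n-A^{-r})/r}$, define
\begin{gather*}
\lambda(x)=w_\gamma(x)\prod_kV_L(x^{(k)}/\theta_k)^{1/q},\\
\mu(x)=\mu_0(x)\prod_k\big(W_{A^q,\theta_k}(x^{(k)})V_L(x^{(k)}/\theta_k)\big)^{1/q},\\
b(x)=\sum_k\Big(\frac{\mu_0(z_k)}{w_\gamma(z_k)}\theta_k^{-n/q}\Big)^{1/m}\ell_L(x^{(k)}/\theta_k).
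\end{gather*}
The weight $W_{A^q,\theta}(x)V_L(x/\theta)$ is radially nonincreasing and has integral $\lesssim1$ over $\Delta_1$. It satisfies the hypothesis of Lemma \ref{tools}(2) with $K\lesssim L$ for $R<\theta$, and with $K\lesssim A^q$ for $R\ge\theta$. Hence $\{\mu\}\lesssim A$ and $\{\lambda\}\lesssim B$ by Lemma \ref{tools}(3). On $\{|x^{(k)}|<\theta_k\}$, $\eta$ is comparable to the $k$-th coefficient of $b$, so Lemma \ref{tools}(1) applies.

Let $C_k=\{|x^{(k)}|<\theta_ke^{-L}\}$. Then $u(C_k)\approx4^{k\gamma}\theta_k^n=4^{iN\gamma}$. Since $k\le A^r$, on $C_k$ we have
\[
|x|^{-n\beta}b^m\approx L^m4^{-k\gamma/q}\theta_k^{-n/q}=L^m4^{-iN\gamma/q}.
\]
For fixed $i$, the union of the $N$ sets $C_k$ has $u$-measure comparable to $N4^{iN\gamma}$, and $4^{N\gamma}\ge2$. For $G=\bigcup C_k$, Lemma \ref{lor}(3) gives $\||x|^{-n\beta}b^m\chi_G\|_{q,s}\gtrsim L^mN^{1/q}J^{1/s}$. Finally, $b=0$ on $F=\Delta_1$ and $\|\mu^{-1}\|_{L^r(\Delta_1)}\approx A$. So \eqref{test} gives
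\[
\mathcal N\gtrsim AB^{mq}N^{1/q}J^{1/s}\approx T_4 .
\]
This proves Theorem \ref{main}(2). \qed

\subsection{Proof of the necessity}
We prove Theorem \ref{conv}. The proof of (1) follows the median method of \cite{LOR2,AMR}. The additional step is to test in both directions and multiply the results, which eliminates the characteristics of the weights.

For a cube $Q$, let $\omega(Q)$ be the infimum of the $\rho>0$ such that $|\{x\in Q:|b-\zeta|>\rho\}|\le2^{-n-3}|Q|$ for some $\zeta\in\mathbb C$. We claim that
\begin{equation}\label{osc}
\omega(Q)\lesssim\mathcal N^{1/m}\av\eta_{1/2,Q}.
\end{equation}
Assume $\omega=\omega(Q)>0$, and let $\kappa>0$ be small, depending on $m$. On at least half of $Q$, $b$ takes values in one disc of radius $2\omega$. Cover this disc by discs of radius $\kappa\omega$. We find $\zeta$ such that $E=\{y\in Q:|b(y)-\zeta|\le\kappa\omega\}$ has $|E|\gtrsim|Q|$. The set $\{x\in Q:|b(x)-\zeta|>\omega/2\}$ has measure greater than $2^{-n-3}|Q|$. So it has a subset $F$, with $|F|\gtrsim|Q|$, on which $b-\zeta$ lies in a sector of opening $\kappa$. If $\kappa$ is small, there is a unimodular number $\xi$ such that
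\[
\operatorname{Re}\big(\xi(b(x)-b(y))^m\big)\gtrsim\omega^m\qquad(x\in F,\ y\in E).
\]

For $S\in\{E,F\}$, let $\mu_S$ be a lower quartile of $\mu$ on $S$, and let $\lambda_S$ be an upper quartile of $\lambda$ on $S$. This means that $\{\mu\le\mu_S\}$ and $\{\lambda\ge\lambda_S\}$ each occupy at least $\frac14$ of $S$, while $\{\mu\ge\mu_S\}$ and $\{\lambda\le\lambda_S\}$ each occupy at least $\frac34$ of $S$. Let $E'=E\cap\{\mu\le\mu_E\}$. Then $|(I_\alpha)_b^m\chi_{E'}|\gtrsim\omega^m|Q|^{1-\beta}$ on $F$, and $u(F)\gtrsim\lambda_F^q|Q|$. The hypothesis gives
\[
\omega^m|Q|^{1-\beta+1/q}\lambda_F\lesssim\mathcal N\mu_E|Q|^{1/p},
\]
that is, $\omega^m\lesssim\mathcal N\mu_E/\lambda_F$. Exchanging $E$ and $F$ gives $\omega^m\lesssim\mathcal N\mu_F/\lambda_E$. On at least half of $S$ we have $\eta^m\ge\mu_S/\lambda_S$, so $\mu_S/\lambda_S\lesssim\av\eta_{1/2,Q}^m$. Multiplying the two estimates for $\omega^m$ proves \eqref{osc}.

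We now use Lerner's local oscillation formula \cite{L}, in the form given in \cite[Theorem 2.3]{H}. For real $g$ on $Q$, it provides a constant $m_g$ and a family $\mathcal S$ of dyadic subcubes of $Q$, with disjoint subsets $E_P\subset P$ satisfying $|E_P|\ge|P|/2$, such that
\[
|g-m_g|\le2\sum_{P\in\mathcal S}\inf_{\zeta\in\R}\big((g-\zeta)\chi_P\big)^*(2^{-n-2}|P|)\,\chi_P\quad\text{a.e.\ on }Q.
\]
For $g=\operatorname{Re}b$ and $g=\operatorname{Im}b$, the infimum is at most $\omega(P)$. By \eqref{osc},
\[
\int_Q|g-m_g|\lesssim\mathcal N^{1/m}\sum_{P\in\mathcal S}\av\eta_{1/2,P}|P|\lesssim\mathcal N^{1/m}\int M(\eta^{1/2}\chi_Q)^2\lesssim\mathcal N^{1/m}\eta(Q).
\]
This proves (1).

For (2), fix $Q$ and let $Q^{(j)}$ be the subset of $Q$ where both $\mu$ and $\lambda$ lie in $[1/j,j]$. Let $E,F\subset Q^{(j)}$ be disjoint. The functions $\eta\chi_E$ and $\eta\chi_F$ are bounded and have $\BMO_\eta$ norm at most $2$. If $b=\eta\chi_E$ and $f=\mu^{-r}\chi_F$, then $(I_\alpha)_b^mf=\eta^mI_\alpha f$ on $E$. If $b=\eta\chi_F$ and $f=\eta^{-m}\lambda^{-r}\chi_F$, then $|(I_\alpha)_b^mf|=I_\alpha(\lambda^{-r}\chi_F)$ on $E$. Since $|x-y|^{\alpha-n}\gtrsim|Q|^{-\beta}$ on $Q\times Q$, these two choices give
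\[
\|w\|_{L^q(E)}\|w^{-1}\|_{L^r(F)}\lesssim\mathcal N|Q|^\beta\qquad\text{for }w=\mu\text{ and for }w=\lambda .
\]
Cut $Q^{(j)}$ by a hyperplane into two parts of equal $w^q$-measure. Let $F$ be the part with the larger $w^{-r}$-measure, and let $E$ be the other. Letting $j\to\infty$ gives $\{w\}\lesssim\mathcal N$. \qed

\subsection{Proofs of Corollaries \ref{strong} and \ref{weak}}
For $s=q$, the largest term in \eqref{Phi} is $T_1$ if $r\le q$ and $T_3$ if $r\ge q$. Thus
\[
\Phi_q(A,B)\approx(\ba^q)^{\beta\varkappa}(a^q)^{m\varkappa},
\]
and Theorem \ref{main} gives the first assertion of Corollary \ref{strong}. The conditions on $i,j$ are necessary, as the cases $A=1$, $B=1$ and $A=B$ show. They are sufficient because $\log\Phi_q$ is, up to a bounded error, linear in $(\log A,\log B)$ on each side of the diagonal.

Now let $s=\infty$. If $r\le q$, then $T_1$ is again the largest term. If $r>q$, then $T_3\le T_2$. Moreover $T_1\le T_2$ when $A\le B$, and $T_1\le T_4$ when $B\le A$. This gives the formula for $\Phi_\infty$. By \eqref{dom},
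\[
\Phi_\infty(A,A)\approx T_1+T_2\approx(A^q)^{\beta+m\varkappa}.
\]
When $A=B$, the examples for $T_1$ and $T_2$ have $\mu=\lambda$, so the one weight exponent is sharp. \qed

\subsection{Some further remarks. Several symbols and the range of $s$}
The proof of Theorem \ref{main}(1) for $\mathcal I_b^m$ works for every real $m\ge1$. Let $\theta_1,\dots,\theta_m>0$ have sum $1$, and let $b_i\in\BMO_{(\mu/\lambda)^{\theta_i}}$. By H\"older's inequality,
\[
\big|[b_1,\dots,[b_m,I_\alpha]\dots]f\big|\le\prod_{i=1}^m\big(\mathcal I_{b_i}^{1/\theta_i}|f|\big)^{\theta_i}.
\]
Hence the bound of Corollary \ref{strong} also holds for this commutator, with the product of the norms of the $b_i$ in place of $\|b\|_{\BMO_\eta}^m$.

Finally, take $\mu=\lambda=1$ and
\[
b(x)=\sum_{k=1}^N\ell_1(x^{(k)}),\qquad f=\sum_{k=1}^N4^{-kn/p}\chi_{\{1<|x^{(k)}|<3/2\}}.
\]
Then $\|b\|_{\BMO}\lesssim1$, $\|f\|_{L^p}\approx N^{1/p}$, and $b=0$ on the support of $f$. On $\{|x^{(k)}|<1/e\}$ we have $(I_\alpha)_b^mf\gtrsim4^{-kn/q}$, so $\|(I_\alpha)_b^mf\|_{q,s}\gtrsim N^{1/s}$ by Lemma \ref{lor}(3). Therefore Theorem \ref{main}(1) fails for $s<p$. At $s=p$ the series in the proof of Lemma \ref{ck} diverges, and we do not know whether the same formula gives the optimal bound there.

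\end{document}
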